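\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cX{\mathcal{X}}
\def\fa{\mathfrak{a}}
\def\fl{\mathfrak{l}}
\def\fL{\mathfrak{L}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\Gal{\mathrm{Gal}}
\def\Nm{\mathrm{N}}

\title{Euclidean and spherical space forms for $Q(8p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S17; Secondary 11R18, 11R29, 57S25}

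\begin{document}

\begin{abstract}
For every pair of distinct odd primes $p,q$ we decide whether Milnor's group
$Q(8p,q)$ acts on $\R^{8k+4}$ freely away from the origin. The answer depends
on the orders of $p$ and $q$ modulo each other, and on the rank of a matrix
over $\F_2$ whose entries count lattice points in a triangle. We also decide
whether $Q(8p,q)$ acts freely on $S^{8k+3}$ when one of the primes is $3$
modulo $4$, or both are $5$ modulo $8$. In particular infinitely many of these
groups do so, without assuming the generalized Riemann hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{milnor}, Milnor listed the finite groups that might act freely on
$S^3$. Among them are the groups
$$
Q(8p,q) = (\Z/p \times \Z/q) \rtimes Q_8,
$$
where $p$ and $q$ are distinct odd primes and the quaternion group acts on the
two factors through two different characters of order two. These groups have
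cohomological period four but no free linear action. They act freely on some
sphere by the theorem of Madsen, Thomas and Wall \cite{mtw}. The
\emph{spherical problem} asks which of them act freely on $S^{8k+3}$. The
\emph{Euclidean problem} asks which of them act \emph{semifreely} on
$\R^{8k+4}$, meaning by homeomorphisms that fix the origin, and freely
elsewhere.

Madsen \cite{madsen} reduced the spherical problem, and Hambleton and Madsen
\cite{hm} the Euclidean problem, to questions about units and ideal classes in
a number field of degree $(p-1)(q-1)/4$. Such questions were studied for many
pairs $(p,q)$ by Milgram \cite{milgram}, Bentzen and Madsen \cite{bm}, and
Bentzen \cite{bentzen}. Bentzen found all pairs with $pq<2000$ for which there
is a free action on $S^{8k+3}$, and showed under the generalized Riemann
hypothesis that there are infinitely many. We rely on Hambleton's survey
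\cite[\S\S7--9]{hambleton} for the content of this work, and some of the easier
special cases below may already appear in it.

In this paper we solve the Euclidean problem in elementary terms for all $p$
and $q$ (Corollary \ref{easy} and Theorem \ref{main}). The substantial case is
$p \equiv q \equiv 1 \pmod 4$. There the obstruction is governed by a Galois
module with a single relation, the arithmetic analogue of the Alexander
polynomial of a two-component link (see \cite{morishita}). Using Gauss sums we
identify this relation with the generating function of the lattice points in
the triangle from Eisenstein's proof of quadratic reciprocity. Example
\ref{example} shows that the lattice points carry information that is not in
the $2$-parts of the orders of $p$ and $q$ modulo each other.

We then solve the spherical problem when one of the primes is $3$ modulo $4$
(Theorem \ref{three}), and when both are $5$ modulo $8$ (Theorem \ref{five}),
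where the answer involves the negative Pell equation. The first of these
removes the Riemann hypothesis from Bentzen's theorem (Corollary
\ref{infinite}). For the other pairs we obtain a necessary condition but not a
complete answer to the spherical problem. The final section says what is left.

\subsection*{Notation}
Throughout, $p$ and $q$ are distinct odd primes and $k \ge 1$. Let $2m$, $2n$,
$g$ and $h$ be the largest powers of $2$ dividing, respectively,
$$
p-1, \qquad q-1, \qquad [(\Z/q)^\times : \langle p\rangle], \qquad
[(\Z/p)^\times : \langle q\rangle].
$$
Thus $g \mid 2n$ and $h \mid 2m$, and $p$ is a square modulo $q$ if and only if
$g \ge 2$. Put $\delta_p := 0$ if $p$ has odd order modulo $q$ (that is, if
$g = 2n$) and $\delta_p := 1$ otherwise. Similarly put $\delta_q := 0$ if
$h = 2m$ and $\delta_q := 1$ otherwise.

Let $\zeta_r := e^{2\pi i/r}$, $\eta_r := \zeta_r+\zeta_r^{-1}$,
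$F := \Q(\eta_p,\eta_q)$ and $A := \Z[\eta_p,\eta_q]$. Let $K$ be the largest
subfield of $F$ of $2$-power degree over $\Q$. Then
$\Gamma := \Gal(K/\Q) = \langle x\rangle \times \langle y\rangle$, where $x$ and
$y$ generate the inertia groups at $p$ and $q$, of orders $m$ and $n$. We write
$\sigma_{a,b}$ for the automorphism $\zeta_p \mapsto \zeta_p^a$,
$\zeta_q \mapsto \zeta_q^b$, and $[a,b]$ for its image in $\Gamma$.

\section{The obstructions}
\label{obs}

In this section we recall the two topological theorems that we use, and
translate the first of them by class field theory.

Let $R$ be the $2$-primary part of $(A/pA)^\times \times (A/qA)^\times$. It is
the product of the $2$-primary parts of the multiplicative groups of the
residue fields of $F$ above $p$ and $q$. If $\alpha \in F^\times$ is prime to
$pq$, let $\Phi(\alpha)$ be its image in $R$. Put
$$
z := (\eta_q-2,\ \eta_p-2) \in R.
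$$
Let $F^{(2)} \subset F^\times$ be the group of elements with even valuation at
every finite prime. We call $\alpha \in F^{(2)}$ \emph{primary} if it is prime
to $2pq$ and congruent to a square modulo $4$.

\begin{thm}[Hambleton--Madsen {\cite[Theorem C]{hm}}]
\label{HM}
The group $Q(8p,q)$ acts semifreely on $\R^{8k+4}$ if and only if
$\Phi(\alpha) \in zR^2$ for some primary $\alpha \in F^{(2)}$.
\end{thm}

\begin{thm}[Madsen {\cite[Theorem B]{madsen}}]
\label{M}
The group $Q(8p,q)$ acts freely on $S^{8k+3}$ if and only if
\begin{enumerate}
\item $(1,-1) \in \Phi(A^\times)$,
\item $z = \Phi(u)$ for some primary $u \in A^\times$, and
\item $(2,2) \in \Phi(A^\times)$.
\end{enumerate}
In that case it also acts freely on an integral homology $3$-sphere.
\end{thm}

\begin{rem}
\label{reading}
These statements follow \cite[Theorems 8.1 and 9.1, Remark 8.2]{hambleton}.
That summary writes the entries of $z$ in the other order, leaves $2$-primary
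parts implicit, and displays the single domain $F^{(2)}$ for both theorems. In
Theorem \ref{M} the domain has to be read as $A^\times$. With $F^{(2)}$ the
conditions would only concern square classes and would hold for $(5,29)$,
contrary to Bentzen's table. See also Remark \ref{table}.
\end{rem}

\begin{lem}
\label{odd}
A subfield of $\Q(\eta_q)$ of $2$-power degree has odd narrow class number.
\end{lem}

\begin{proof}
Its narrow Hilbert $2$-class field is a Galois $2$-extension of $\Q$ unramified
outside $q\infty$. The Galois group has cyclic abelianization, so it is cyclic,
and then $q$ is totally ramified.
\end{proof}

\begin{prop}
\label{cft}
The group $Q(8p,q)$ acts semifreely on $\R^{8k+4}$ if and only if there is a
homomorphism $\psi$ from the narrow class group of $K$ to $\F_2$ such that
$\psi(\fp) = \delta_p$ for every $\fp \mid p$ and $\psi(\fq) = \delta_q$ for
every $\fq \mid q$.
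\end{prop}

\begin{proof}
Write $\zeta_q = \omega^2$ with $\omega^q = 1$, so that
$\eta_q-2 = (\omega-\omega^{-1})^2$. The residue field of $F$ at a prime above
$p$ is $\F_p(\eta_q)$. Hence $\eta_q-2$ is a square there if and only if
$\F_p(\eta_q) = \F_p(\zeta_q)$, that is, if and only if $\delta_p = 0$. The same
holds with $p$ and $q$ exchanged.

The fields $F(\sqrt\alpha)$ with $\alpha$ primary are exactly the extensions of
degree at most two that are unramified at all finite primes. So Theorem
\ref{HM} is the proposition with $F$ in place of $K$. Since $F/K$ is Galois of
odd degree, we can pass between the two fields by composing $\psi$ with the
extension or the norm of ideals.
\end{proof}

\begin{cor}
\label{easy}
Suppose $p \equiv 3 \pmod 4$. Then $Q(8p,q)$ acts semifreely on $\R^{8k+4}$ if
and only if $q \equiv 1 \pmod 4$ and $p$ has odd order modulo $q$. In that case
$z \in R^2$.
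\end{cor}

\begin{proof}
Here $K \subset \Q(\eta_q)$, so by Lemma \ref{odd} the condition of Proposition
\ref{cft} is $\delta_p = \delta_q = 0$, or equivalently $z \in R^2$. We have
$\delta_q = 0$ if and only if $(q/p) = 1$. If $\delta_p = 0$ then $(p/q) = 1$,
so $(q/p) = 1$ if and only if $q \equiv 1 \pmod 4$.
\end{proof}

\section{A Stickelberger element}
\label{stick}

For an odd integer $c > 0$ prime to $q$, define the cyclotomic unit
$$
\xi_c := \frac{\sin(\pi c/q)}{\sin(\pi/q)} = \sum_{|i|<c/2}\zeta_q^i
\in \Z[\eta_q]^\times .
$$
It depends only on $c$ modulo $2q$, it is congruent to $c$ modulo the prime
above $q$, and
\begin{equation}
\label{xi}
\xi_{cc'} = \xi_c\cdot\sigma_{1,c}(\xi_{c'}), \qquad
\xi_c^2 = \sigma_{1,c}(\eta_q-2)/(\eta_q-2).
\end{equation}
For $0<b<q/2$ the sign of $\sigma_{1,b}(\xi_c)$ is
$(-1)^{\lfloor cb/q\rfloor}$, so Eisenstein's form of Gauss's lemma gives
\begin{equation}
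\label{norm}
\Nm_{\Q(\eta_q)/\Q}(\xi_c) = (c/q).
\end{equation}

From here until the end of \S\ref{euclid} we suppose that
$p \equiv q \equiv 1 \pmod 4$, so $m,n \ge 2$. Put $s := x-1$, $t := y-1$ and
$$
\Lambda := \F_2[\Gamma] = \F_2[s,t]/(s^m,t^n), \qquad
\nu := \sum_{\gamma\in\Gamma}\gamma = s^{m-1}t^{n-1}.
$$
The ring $\Lambda$ is local and self-injective. The annihilator of its maximal
ideal is $\F_2\nu$, and every nonzero ideal contains $\nu$. We write
$\lambda \doteq \lambda'$ when two elements of a ring differ by a unit factor.
If $y'$ generates $\langle y\rangle$ and $l > 0$ satisfies $\gcd(l,2n) = g$,
then
\begin{equation}
\label{geom}
1+y'+\cdots+y'^{\,l-1} \doteq t^{g-1} \quad\text{in }
\Lambda/s\Lambda = \F_2[t]/(t^n).
\end{equation}
This element is nonzero exactly when $\delta_p = 1$.

\begin{defn}
\label{theta}
Let $T$ be the set of pairs of integers $(a,b)$ with $0 < b/q < a/p < 1/2$.
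Define
$$
\Theta := \sum_{(a,b)\in T}[a,b]^{-1} \in \Lambda, \qquad
d := \dim_{\F_2}\Lambda/\Theta\Lambda .
$$
\end{defn}

Concretely, $d$ is the corank of the $mn \times mn$ matrix over $\F_2$ whose
entry at $(\gamma,\gamma') \in \Gamma^2$ is the number of $(a,b) \in T$ with
$[a,b] = \gamma\gamma'$.

\begin{lem}
\label{edge}
We have $\Theta \doteq t^{g-1}$ in $\Lambda/s\Lambda$, and
$\Theta \doteq s^{h-1}$ in $\Lambda/t\Lambda$.
\end{lem}

\begin{proof}
For $c$ as above put
$$
\theta(c) := \sum_{0<b<q/2}\lfloor cb/q\rfloor\,[1,b]^{-1}
\in \F_2[\langle y\rangle].
$$
This is the image of the signature of $\xi_c$, so by \eqref{xi} we have
$\theta(cc') = \theta(c)+[1,c]\theta(c')$. For fixed $b$ there are
$(p-1)/2-\lfloor pb/q\rfloor$ points $(a,b) \in T$. Since $(p-1)/2$ is even,
$\Theta \equiv \theta(p) \pmod s$.

Let $c$ be an odd primitive root modulo $q$. By \eqref{norm}, $\theta(c)$ has
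augmentation $1$, so it is a unit. Write $p \equiv c^l \pmod{2q}$ with $l>0$.
Then $\gcd(l,2n) = g$ and
$\theta(p) = (1+[1,c]+\cdots+[1,c]^{l-1})\,\theta(c)$, so the first assertion
follows from \eqref{geom}. For fixed $a$ there are $\lfloor qa/p\rfloor$ points
of $T$, and the second assertion follows in the same way.
\end{proof}

\section{Ramification at two primes}
\label{galois}

Keep the notation of \S\ref{stick}. Let $G$ be the Galois group of the maximal
pro-$2$ extension of $\Q$ unramified outside $pq\infty$. Let $K'$ be the maximal
elementary abelian $2$-extension of $K$ unramified outside $pq\infty$, and put
$\cX := \Gal(K'/K)$, a $\Lambda$-module.

Fix decomposition groups in $G$ at $p$ and $q$, and generators of their inertia
groups lifting $x$ and $y$. By the Kronecker--Weber theorem these generators
give an isomorphism $G^{\mathrm{ab}} \cong \Z/2m \times \Z/2n$. So they define a
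surjection $\cF \to G$ from the free pro-$2$ group $\cF$ on two letters $X,Y$.
By results of Fr\"ohlich, Shafarevich and Koch (see \cite[\S11.4]{koch} or
\cite[\S10.7]{nsw}), its kernel $\cN$ is generated by two elements as a closed
normal subgroup.

After multiplying a Frobenius element at $p$ by an element of the inertia
group, we can lift it to $\varphi_p \in Y^l[\cF,\cF]$, where $l>0$ and
$\gcd(l,2n) = g$. Choose $\varphi_q$ in the same way, and let $C \in \cF$ lift a
complex conjugation. Then $\cN$ contains
$$
r_p := \varphi_pX\varphi_p^{-1}X^{-p}, \qquad
r_q := \varphi_qY\varphi_q^{-1}Y^{-q}, \qquad C^2 .
$$

\begin{lem}
\label{anytwo}
Any two of $r_p$, $r_q$, $C^2$ generate $\cN$ as a closed normal subgroup.
\end{lem}

\begin{proof}
The map $\cF \to \Z/4m \times \Z/4n$ with $X \mapsto (1,0)$ and
$Y \mapsto (0,1)$ sends $\cN$ into the $2$-torsion. So it induces a linear map
on $\cN/\cN^2[\cN,\cF]$, a space of dimension at most two. Complex conjugation
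is $(m,n)$ in $G^{\mathrm{ab}}$, so the three elements go to $(2m,0)$, $(0,2n)$
and $(2m,2n)$. Hence any two of them form a basis.
\end{proof}

Write $\bar u \in \Gamma$ for the image of $u \in \cF$, and let
$\cH := \ker(\cF\to\Gamma)$. The Fox derivative is the continuous map
$D : \cF \to \Lambda^2$ with
$$
D(X) = (1,0), \qquad D(Y) = (0,1), \qquad D(uv) = D(u)+\bar uD(v).
$$
If $D(u) = (\alpha,\beta)$ then $\alpha s+\beta t = \bar u-1$. By Lyndon's exact
sequence \cite[\S5.6]{nsw}, reduced modulo $2$, the map $D$ induces an
isomorphism of $\Lambda$-modules
$$
\cH/\cH^2[\cH,\cH] \xrightarrow{\ \sim\ }
M := \{(\alpha,\beta) \in \Lambda^2 : \alpha s = \beta t\}.
$$
Thus $\cX = M/D(\cN)$. Put $D(\varphi_p) = (\alpha_p,\beta_p)$ and
$D(\varphi_q) = (\alpha_q,\beta_q)$.

\begin{defn}
Let $\kappa := D(XYX^{-1}Y^{-1}) = (t,s) \in M$, and let $\fa \subset \Lambda$
be the annihilator of the image of $\kappa$ in $\cX$.
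\end{defn}

\begin{prop}
\label{onerel}
\begin{enumerate}
\item $D(\cN) = \Lambda\beta_p\kappa = \Lambda\alpha_q\kappa$.
\item $\fa = \beta_p\Lambda+\F_2\nu = \alpha_q\Lambda+\F_2\nu$.
\item $\beta_p \doteq t^{g-1}$ in $\Lambda/s\Lambda$, and
$\alpha_q \doteq s^{h-1}$ in $\Lambda/t\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry it is enough to treat $p$. Since $K$ is real we have $\bar C = 1$
and $D(C^2) = 0$. So $D(\cN) = \Lambda D(r_p)$ by Lemma \ref{anytwo}. Since
$p-1$ is an even multiple of $m$, we have $x^p = x$ and $D(X^p) = (1,0)$.
Applying $D$ to $r_pX^p\varphi_p = \varphi_pX$ gives
$$
D(r_p) = sD(\varphi_p)+(y^l-1,0)
= (s\alpha_p,s\beta_p)+(s\alpha_p+t\beta_p,0) = \beta_p\kappa .
$$
This proves (i), and (ii) follows because the annihilator of $\kappa \in M$ is
$\F_2\nu$. The second coordinate of $D$, taken modulo $s$, factors through the
quotient of $\cF$ by the normal closure of $X$. There $\varphi_p$ becomes $Y^l$,
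so (iii) follows from \eqref{geom}.
\end{proof}

Part (iii) is the analogue of the Torres condition on the Alexander polynomial
of a link.

\section{Connection with Gauss sums}
\label{gauss}

Keep the notation of the previous two sections. We show that $\Theta$ lies in
the cyclic module $\fa$, and then recognize it as a generator from a single
specialization. A comparison of this kind is used for Kolyvagin systems by
Mazur and Rubin in \cite[\S10]{mr}.

\begin{prop}
\label{ann}
We have $\Theta \in \fa$.
\end{prop}

\begin{proof}
The image of $\kappa$ in $\cX$ comes from a commutator in $\Gal(\bar\Q/\Q)$. So
by the Chebotarev theorem there are a prime $\ell \equiv 1 \pmod{pq}$ and a
prime $\fl$ of $K$ above $\ell$ whose Frobenius in $\cX$ is that image. Fix a
prime $\fL$ of $\Q(\zeta_{pq})$ above $\fl$. For $r \in \frac1{pq}\Z/\Z$ let
$\chi_r : \F_\ell^\times \to \mu_{pq}$ be the character with
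$\chi_r(u) \equiv u^{-r(\ell-1)} \pmod\fL$, and put
$$
\tau(r) := -\sum_{u\in\F_\ell^\times}\chi_r(u)\zeta_\ell^u, \qquad
j := \frac{\tau(\frac1q+\frac1p)\,\tau(\frac1q-\frac1p)}{\tau(\frac1q)^2}.
$$
The number $j$ is fixed by every automorphism
$\zeta_\ell \mapsto \zeta_\ell^u$ over $\Q(\zeta_{pq})$, and by $\sigma_{-1,1}$.
So $j \in F(\zeta_q)$. It is a unit outside $\ell$, and $j\bar j = 1$.

Modulo a prime above $p$ the three Gauss sums are congruent to each other.
Modulo a prime above $q$ the denominator is congruent to $\tau(0)^2 = 1$, and
the numerator to $\tau(\frac1p)\tau(-\frac1p) = \ell \equiv 1$. So $j \equiv 1$
modulo every prime above $pq$. It follows that
$$
\rho := (1+j)(1+\bar j) = (1+j)^2/j
$$
is a totally positive element of $F$, congruent to $4$ modulo every prime above
$pq$. In particular $\rho$ is a square in every completion of $F$ above
$pq\infty$.

The extension $F(\zeta_q)/F$ is unramified at finite primes not dividing $q$.
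At these primes the valuations of $\rho$ and $j$ therefore have the same
parity. For $0<a<p/2$ and $0<b<q/2$, Stickelberger's theorem
\cite[\S6.2]{washington} shows that the valuation of $j$ at
$\sigma_{a,b}^{-1}\fL$ is
$$
\Bigl\{\frac bq+\frac ap\Bigr\}+\Bigl\{\frac bq-\frac ap\Bigr\}
-2\Bigl\{\frac bq\Bigr\}
= \begin{cases} 1 & \text{if $(a,b) \in T$,}\\ 0 & \text{otherwise,}\end{cases}
$$
where the braces denote fractional parts. Hence $\Nm_{F/K}(\rho)$ has divisor
$\Theta\fl$ modulo $2$, and it is a local square above $pq\infty$. By Artin
reciprocity for $K'/K$, the element $\Theta$ kills the Frobenius of $\fl$.
\end{proof}

\begin{thm}
\label{generator}
If $\delta_p = 1$ or $\delta_q = 1$, then $\fa = \Theta\Lambda$.
\end{thm}

\begin{proof}
Suppose $\delta_p = 1$; the other case is the same. Then $t^{g-1} \ne 0$ in
$\Lambda/s\Lambda$. By Proposition \ref{onerel} we have $\beta_p \ne 0$, so
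$\nu \in \beta_p\Lambda$ and $\fa = \beta_p\Lambda$. By Proposition \ref{ann},
$\Theta = v\beta_p$ for some $v \in \Lambda$. Modulo $s$, both $\Theta$ and
$\beta_p$ generate the nonzero ideal $(t^{g-1})$, by Lemma \ref{edge} and
Proposition \ref{onerel}(iii). Hence $v$ is a unit.
\end{proof}

\section{Actions on Euclidean space}
\label{euclid}

We continue to suppose that $p \equiv q \equiv 1 \pmod 4$. By quadratic
reciprocity, either $g = h = 1$ or $g,h \ge 2$.

\begin{prop}
\label{member}
The group $Q(8p,q)$ acts semifreely on $\R^{8k+4}$ if and only if $g,h \ge 2$
and
\begin{equation}
\label{w0}
\delta_p\,s^{m-1}t^{g-2}+\delta_q\,s^{h-2}t^{n-1} \in \fa .
\end{equation}
\end{prop}

\begin{proof}
Put $g_0 := \min(g,n)$ and $h_0 := \min(h,m)$. At the prime of $K$ above $p$
chosen in \S\ref{galois}, the inertia group in $\cX$ is generated by
$D(X^m) = (s^{m-1},0)$. The residue degree is the order $f = n/g_0$ of $y^l$,
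and a Frobenius element is
$$
D(\varphi_p^f) = (1+y^l+\cdots+y^{l(f-1)})D(\varphi_p)
= t^{n-g_0}(\alpha_p,\beta_p).
$$
The corresponding elements at $q$ are $(0,t^{n-1})$ and
$s^{m-h_0}(\alpha_q,\beta_q)$. Those at the other primes above $pq$ are their
translates by $\Gamma$.

Homomorphisms $\psi : M \to \F_2$ correspond to $\Lambda$-linear maps
$\Psi : M \to \Lambda$ by $\Psi(e) = \sum_\gamma\psi(\gamma^{-1}e)\gamma$. The
map $\psi$ has the constant value $\delta$ on $\Gamma e$ if and only if
$\Psi(e) = \delta\nu$. Since $\Lambda$ is self-injective, we can write
$\Psi(\alpha,\beta) = \alpha u_1+\beta u_2$. This kills the two inertia elements
if and only if $u_1 \in s\Lambda$ and $u_2 \in t\Lambda$. So the maps that kill
them are exactly the maps
$$
\Psi(\alpha,\beta) = u\alpha s = u\beta t, \qquad u \in \Lambda .
$$
By Propositions \ref{cft} and \ref{onerel}(i), an action exists if and only if
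some $u \in \Lambda$ satisfies
$$
st\,u\beta_p = 0, \qquad t^{n-g_0+1}u\beta_p = \delta_p\nu, \qquad
s^{m-h_0+1}u\alpha_q = \delta_q\nu .
$$
By Proposition \ref{onerel}(ii) we have $\alpha_q \doteq \beta_p$ in the local
ring $\Lambda/\F_2\nu$. Moreover $s$ and $t$ kill $\nu$, and multiplication by a
unit fixes it. So the condition is that some $w \in \fa$ satisfies
\begin{equation}
\label{system}
st\,w = 0, \qquad t^{n-g_0+1}w = \delta_p\nu, \qquad
s^{m-h_0+1}w = \delta_q\nu .
\end{equation}

If $g = 1$ then $\delta_p = 1$, and the second equation reads $0 = \nu$. Suppose
$g,h \ge 2$. The first equation says that $w = s^{m-1}P(t)+t^{n-1}Q(s)$ for some
polynomials $P$ and $Q$. The other two then say that
$$
P \equiv \delta_pt^{g_0-2} \pmod{t^{g_0-1}}, \qquad
Q \equiv \delta_qs^{h_0-2} \pmod{s^{h_0-1}} .
$$
Thus the solutions of \eqref{system} in $\Lambda$ form the coset of the element
in \eqref{w0} modulo the ideal $(s^{m-1}t^{g_0-1},\,s^{h_0-1}t^{n-1})$. This
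ideal lies in $\fa$. Indeed its first generator is $\nu$ if $\delta_p = 0$, and
is a unit times $s^{m-1}\beta_p$ if $\delta_p = 1$, and similarly for the
second. The proposition follows.
\end{proof}

\begin{thm}
\label{main}
Suppose $p \equiv q \equiv 1 \pmod 4$, and let $d$ be as in Definition
\ref{theta}. Then $Q(8p,q)$ acts semifreely on $\R^{8k+4}$ if and only if $p$ is
a square modulo $q$ and at least one of the following holds:
\begin{enumerate}
\item $m = n$ and $g = h$,
\item $d < \min\{m(g-1),\ n(h-1)\}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{member} we may assume $g,h \ge 2$. Note that
\begin{equation}
\label{crude}
d \le mn < m(g-1) \ \text{ if $\delta_p = 0$}, \qquad
d \le mn < n(h-1) \ \text{ if $\delta_q = 0$}.
\end{equation}
So if $\delta_p = \delta_q = 0$, then \eqref{w0} and (ii) both hold.

Otherwise $\fa = \Theta\Lambda$ by Theorem \ref{generator}. Let $e_p$ and $e_q$
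be the images in $B := \Lambda/\Theta\Lambda$ of the two summands of \eqref{w0}.
We claim that $d \le m(g-1)$, that equality holds if and only if $e_p \ne 0$,
and that in this case the socle of $B$ is $\{0,e_p\}$.

If $\delta_p = 0$ the claim follows from \eqref{crude}. Suppose $\delta_p = 1$,
lift $\Theta$ to $\tilde\Theta \in \F_2[[s,t]]$, and put
$$
B_p := \F_2[[s,t]]/(\tilde\Theta,s^m), \quad\text{so that}\quad
B = B_p/t^nB_p .
$$
Since $g-1<n$, Lemma \ref{edge} shows that $\tilde\Theta(0,t)$ has order $g-1$.
By Weierstrass division, $B_p$ is free over $\F_2[s]/(s^m)$ with basis
$1,t,\dots,t^{g-2}$. So it has dimension $m(g-1)$. Its socle lies in
$s^{m-1}B_p \cong \F_2[t]/(t^{g-1})$, and hence is spanned by $s^{m-1}t^{g-2}$.
This element therefore lies in every nonzero ideal of $B_p$. So it survives in
$B$ if and only if $B = B_p$, which proves the claim.

The same statements hold for $e_q$ and $n(h-1)$. In particular, if $e_p$ and
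$e_q$ are both nonzero then they are equal. Hence $e_p+e_q = 0$ if and only if
$d$ equals both or neither of $m(g-1)$ and $n(h-1)$. Since $g-1$ and $h-1$ are
odd, these two numbers coincide exactly in case (i), and then the condition is
automatic. When they differ, the condition is (ii).
\end{proof}

\begin{cor}
\label{nonquartic}
Suppose $p \equiv q \equiv 1 \pmod 4$ and $g = 2$. Then $Q(8p,q)$ acts
semifreely on $\R^{8k+4}$ if and only if $h = 2$ and $m = n$.
\end{cor}

\begin{proof}
By Lemma \ref{edge} we have $\F_2[[s,t]]/(\tilde\Theta) = \F_2[[s]]$. The image
of $t$ has order $h-1$ if $h \le m$, and order at least $m$ if $h = 2m$. So
$d = \min\{m,n(h-1)\}$, and case (ii) of Theorem \ref{main} does not occur.
\end{proof}

\begin{exa}
\label{example}
Take $q = 5$ and $p = 521$ or $761$. The order of $5$ modulo $p$ is $10$ or
$38$, and in both cases $(m,n,g,h) = (4,2,4,4)$. By Lemma \ref{edge},
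$$
\Theta = s^3+t(c_1s+c_2s^2+c_3s^3), \qquad c_i \in \F_2 .
$$
So $d = 5$ if $c_1 = 1$, and $d = 6 = n(h-1)$ if $c_1 = 0$. The coefficient
$c_1$ counts the $(a,b) \in T$ with $(a/p) = (b/5) = -1$, that is, the quadratic
nonresidues modulo $p$ between $2p/5$ and $p/2$. There are $26$ of these for
$p = 521$, and $37$ for $p = 761$. Thus $Q(8\cdot761,5)$ acts semifreely on
$\R^{8k+4}$, and $Q(8\cdot521,5)$ does not.
\end{exa}

\section{Actions on spheres}
\label{spheres}

Now let $p$ and $q$ be arbitrary. Let $E$ be the unit group of $K$, and let
$H := \Gal(F/K)$, a group of odd order. Then $R_K := R^H$ is the product of the
$2$-primary parts of the multiplicative groups of the residue fields of $K$
above $pq$. Put $z_K := \prod_{\sigma\in H}\sigma(z) \in R_K$.

\begin{lem}
\label{descent}
Each condition of Theorem \ref{M} is equivalent to the same condition with
$A^\times$ replaced by $E$ and $z$ by $z_K$.
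\end{lem}

\begin{proof}
The group $H$ is generated by elements $\sigma_{1,c}$, with $c$ odd and of odd
order modulo $q$, and their analogues at $p$. Such a $c$ has trivial
$2$-primary part modulo $q$, so by \eqref{xi}
$$
\sigma_{1,c}(z)/z = (\xi_c^2,1) = \Phi(\xi_c^2).
$$
Hence $z_K/z^{|H|}$ is the image of the square of a unit. Squares are primary
and $R$ is a $2$-group, so we may replace $z$ by $z_K$. If
$\Phi(u) = r \in R_K$, then $\Phi(\Nm_{F/K}u) = r^{|H|}$, and $\Nm_{F/K}u$ is
primary in $K$ if $u$ is primary in $F$. Since $r$ is a power of $r^{|H|}$, the
lemma follows.
\end{proof}

\begin{thm}
\label{three}
Suppose $p \equiv 3 \pmod 4$. Then $Q(8p,q)$ acts freely on $S^{8k+3}$ if and
only if $q \equiv 1 \pmod 8$ and $p$ has odd order modulo $q$.
\end{thm}

\begin{proof}
The open cone on a free action is a semifree action. So by Corollary \ref{easy}
we may assume that $q \equiv 1 \pmod 4$ and that $p$ has odd order modulo $q$.
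Then $p$ splits completely in the cyclic field $K$, and
$R_K = \{\pm1\}^n \times V$, where $V$ is the $2$-primary part of
$\F_q^\times$.

Let $c$ be an odd primitive root modulo $q$, and put
$\xi := \Nm_{\Q(\eta_q)/K}(\xi_c)$. Its image generates $V$, and
$\Nm_{K/\Q}\xi = -1$ by \eqref{norm}. So the image of $\xi$ in
$\{\pm1\}^n \cong \F_2[\Gamma]$ has augmentation $1$, and generates this module.
Since $E/E^2$ has dimension $n$, the map $E/E^2 \to \{\pm1\}^n$ is an
isomorphism. Therefore
$$
\Phi(E) \cap (1 \times V) = \Phi(E^2) = 1 \times V^2 = R_K^2 .
$$
Condition (i) of Theorem \ref{M} holds because $-1 \in V^2$. Condition (ii)
holds because $z_K \in R_K^2$ by Corollary \ref{easy}. Finally
$(2,2) = \Phi(e)\cdot(1,2e)$ with $e := (2/p) = \pm1$. So (iii) holds if and
only if $2$ is a square modulo $q$.
\end{proof}

\begin{cor}
\label{infinite}
Infinitely many of the groups $Q(8p,q)$ act freely on $S^{8k+3}$ and on
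integral homology $3$-spheres. More precisely, for fixed $q \equiv 1 \pmod 8$
the primes $p \equiv 3 \pmod 4$ for which $Q(8p,q)$ acts freely on $S^{8k+3}$
have density $1/(4n)$. For fixed $p \equiv 3 \pmod 4$ the corresponding primes
$q$ have density $1/48$.
\end{cor}

\begin{proof}
The first density is given by Dirichlet's theorem. The second is a calculation
of Hasse's type \cite{hasse}. We have $2^i \,\|\, q-1$ and $\delta_p = 0$ if and
only if $q$ splits completely in $\Q(\zeta_{2^i},p^{1/2^i})$ but not in
$\Q(\zeta_{2^{i+1}},p^{1/2^i})$. These fields have degrees $2^{2i-1}$ and
$2^{2i}$, so such primes have density $4^{-i}$. We may sum over $i \ge 3$
because the density of the primes $q \equiv 1 \pmod{2^i}$ tends to zero.
\end{proof}

\begin{thm}
\label{five}
Suppose $p \equiv q \equiv 5 \pmod 8$. Then $Q(8p,q)$ acts freely on $S^{8k+3}$
if and only if each of $p$ and $q$ is a fourth power modulo the other and the
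equation $a^2-pqb^2 = -1$ has a solution in integers.
\end{thm}

\begin{proof}
Here $m = n = 2$ and $K = \Q(\sqrt p,\sqrt q)$, and the condition on fourth
powers is $g = h = 4$. By Theorem \ref{main} and Corollary \ref{nonquartic} we
may assume that $g = h \in \{2,4\}$. Then $R_K$ is a product of four cyclic
groups of order $4$, and $2$ generates each of them.

Let $\epsilon_p$ and $\epsilon_q$ be the fundamental units of $\Q(\sqrt p)$ and
$\Q(\sqrt q)$. They have norm $-1$, so $\epsilon_p^2 \equiv -1 \pmod{\sqrt p}$
and $\epsilon_q^2 \equiv -1 \pmod{\sqrt q}$. Scholz's reciprocity law
\cite[Chapter 5]{lemmermeyer} states that
$(\epsilon_p/q) = (\epsilon_q/p) = (p/q)_4(q/p)_4$, and this is $1$ because
$g = h$. Hence
\begin{equation}
\label{scholz}
\Phi(\epsilon_p^2) = (-1,1), \qquad \Phi(\epsilon_q^2) = (1,-1).
\end{equation}
In particular condition (i) of Theorem \ref{M} holds.

We show next that (ii) holds if and only if $g = h = 4$. If $g = h = 4$ then
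$z_K$ is a square, so its four components are $\pm1$. The product of the two
components above $p$ is an odd power of
$\Nm_{\Q(\eta_q)/\Q}(\eta_q-2) = q$, which has trivial $2$-primary part modulo
$p$. So these two components are equal, and similarly above $q$. By
\eqref{scholz}, $z_K \in \Phi(E^2)$.

If $g = h = 2$ then every component of $z_K$ has order $4$. Suppose
$z_K = \Phi(u)$ with $u \in E$ primary. Then $u^{1+x}$ is a primary unit of
$\Q(\sqrt q)$, so by Lemma \ref{odd} it is a power of $\epsilon_q^2$. By
\eqref{scholz} its components above $p$ are trivial. But $x$ is in the inertia
group at $p$, so these components are also those of $z_K^2$, a contradiction.

It remains to show that (iii) is equivalent to the solvability of the Pell
equation. If $a^2-pqb^2 = -1$, then $\Phi(a+b\sqrt{pq}) = (a,a)$ with both
entries of order $4$, and (iii) follows from \eqref{scholz}. Conversely suppose
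$\Phi(u) = (2,2)$ with $u \in E$. Then $u^{1+x} = \pm\epsilon_q^e$ has image
$(-1,-1)$. The components above $q$ show that $e$ is even, and then
\eqref{scholz} forces $u^{1+x} = -\epsilon_q^{4i}$ for some $i$. In the same way
$u^{1+y} = -\epsilon_p^{4i'}$. The unit
$v := u\epsilon_q^{-2i}\epsilon_p^{-2i'}$ now satisfies
$v^{1+x} = v^{1+y} = -1$. So $v$ lies in $\Q(\sqrt{pq})$ and has norm $-1$, and
$v^3 \in \Z[\sqrt{pq}]$ gives a solution.
\end{proof}

\begin{rem}
\label{table}
The pairs with $pq<2000$ that satisfy the criterion of Theorem \ref{three} or
Theorem \ref{five} are $(3,313)$, $(3,433)$, $(3,601)$ and $(103,17)$. This is
Bentzen's list (see \cite[\S7]{hambleton}). The pairs $(5,101)$, $(5,181)$,
$(13,53)$ and $(13,61)$ are excluded only by the Pell equation. The pair
$(5,461)$ satisfies the criterion of Theorem \ref{five}, with
$5\cdot461 = 48^2+1$.
\end{rem}

\section{The remaining case of the spherical problem}

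Suppose that $p \equiv q \equiv 1 \pmod 4$ and that at least one of the two
primes is $1$ modulo $8$. Theorem \ref{main} gives a necessary condition for a
free action on $S^{8k+3}$, and part of Theorem \ref{M} is automatic.

\begin{prop}
Condition (i) of Theorem \ref{M} holds whenever $q \equiv 1 \pmod 4$, and
condition (iii) holds whenever $p \equiv q \equiv 1 \pmod 8$.
\end{prop}

\begin{proof}
The number
$\epsilon := \eta_q-\eta_p
= \zeta_q^{-1}(\zeta_q-\zeta_p)(\zeta_q-\zeta_p^{-1})$
is a unit, and $\Phi(\epsilon) = (\eta_q-2,2-\eta_p)$. By \eqref{xi},
$\Phi(\xi_c^2\,\epsilon/\sigma_{1,c}(\epsilon)) = (1,c^2)$ for every odd $c>0$
prime to $q$. By symmetry $(c^2,1) \in \Phi(A^\times)$ for every $c$ prime to
$p$, and both assertions follow.
\end{proof}

For the pairs of this section that satisfy the criterion of Theorem \ref{main},
we have not found an elementary form of condition (ii), or of condition (iii)
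when one of the primes is $5$ modulo $8$.

\end{document}
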